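\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfI}{\mathbf I}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfH}{\mathbf H}
\newcommand{\y}{\mathbf y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\pc}{p_{\mathrm{crit}}}
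\newcommand{\cid}{\stackrel{\mathrm d}{\to}}
\newcommand{\cip}{\stackrel{\P}{\to}}

\title{A short proof of the phase transition for traces of squared sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bfR$ be the sample correlation matrix of $n$ observations of a $p$-dimensional vector with iid symmetric components whose tails are regularly varying with index $\alpha$. Heiny, Hu and Seo showed that $\tr(\bfR^2)$ is asymptotically normal if $\alpha>3$ or if $p$ grows fast enough, and that for $\alpha<3$ a limit of Poisson type appears at a critical growth of $p$. We derive all these limits from one inequality for characteristic functions, which says that the squared sample correlations may be summed as if they were independent. The proof uses no martingales, no enumeration of graphs and no asymptotics of mixed moments. It also covers the critical case for $\alpha=2$, and it shows that for $\alpha<3$ the standardized trace is asymptotically standard normal if and only if the variance of the trace diverges.
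\end{abstract}

\noindent\textbf{MSC:} Primary 60B20; secondary 60F05, 60E07, 60G70.\\
\textbf{Keywords:} Sample correlation matrix, heavy tails, degenerate $U$-statistic, infinitely divisible limit, Stein--Tikhomirov method.

\section{Introduction}

The sum of the squared sample correlations is a standard statistic for deciding whether a large number of variables are independent. Each summand lies in $[0,1]$, however heavy the tails of the data may be. The tails still matter. If two variables take an exceptionally large value in the same observation, then their sample correlation is of order one, and a few such coincidences can dominate the fluctuations of the whole sum. Heiny, Hu and Seo \cite{HHS} recently determined when this happens and found the resulting limit law. We give a short proof of their theorem.

\subsection{Model and assumptions}

Let $X_{it}$, $i,t\ge1$, be iid copies of a symmetric, non-degenerate random variable $X$, scaled so that $\E[X^2]=1$ if the variance is finite. Let $p=p_n\to\infty$. For $1\le i\le p$ put
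\[
\y_i=(Y_{i1},\dots,Y_{in})^\top,\qquad Y_{it}=\frac{X_{it}}{\sqrt{X_{i1}^2+\dots+X_{in}^2}}.
\]
If the denominator vanishes, which requires an atom of $X$ at zero, we let the $Y_{it}$ be $\pm n^{-1/2}$ with independent fair signs. The sample correlation matrix $\bfR$ is the $p\times p$ matrix with entries $R_{ij}=\y_i^\top\y_j$. We call $X$ regularly varying with index $\alpha>0$ if
\begin{equation}\label{eq:rv}
\P(|X|>x)=x^{-\alpha}L(x),\qquad x>0,
\end{equation}
with $L$ slowly varying at infinity. Symmetry is assumed throughout, and \eqref{eq:rv} only where stated. As in \cite{HHS}, the centering and scaling sequences are
\begin{equation}\label{eq:sigma}
\mu_n=p+\frac{p(p-1)}n,\qquad \sigma_n^2=2p^2n\beta_4^2+\frac{4p^2}{n^2},\qquad\text{where }\beta_4=\E[Y_{11}^4].
\end{equation}

\subsection{Background}

For $p$ proportional to $n$, the central limit theorem (CLT) for $\tr(\bfR^2)$ is due to Schott \cite{Schott} for Gaussian data and to Gao et al.\ \cite{Gao} under a fourth moment condition. In the same regime, Li et al.\ \cite{LPXZ} identified $x^3\P(|X|>x)\to0$ as the condition for the universal CLT for linear spectral statistics of $\bfR$, and Jiang and Pham \cite{JP} obtained a CLT for $\tr(\bfR^2)$ when $\alpha<2$.

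Two recent papers allow general growth of $p$. Chen, Pan and Wang \cite{CPW} prove CLTs for all $\alpha>0$, with lower bounds on $p$ when $\alpha\le5$, and they also treat non-symmetric data after centering. Heiny, Hu and Seo \cite{HHS} need no lower bound on $p$ when $\alpha>3$, and they find the non-Gaussian limit at the critical dimension. Their proof splits $\tr(\bfR^2)-\mu_n$ into two parts. The Gaussian limits come from the martingale CLT, whose conditions are checked for each part by classifying index patterns. The critical limit comes from a separate argument, in which all moments are expanded over colored multigraphs and the law is recovered through Carleman's condition and Bell polynomials. Both arguments rest on asymptotics for the mixed moments $\E[Y_{11}^{2k_1}\cdots Y_{1r}^{2k_r}]$.

Our starting point, also noted in \cite{CPW}, is that $\tr(\bfR^2)$ is a $U$-statistic of order two. CLTs for degenerate $U$-statistics with varying kernels go back to Hall \cite{Hall} and de Jong \cite{deJong}, and Jammalamadaka and Janson \cite{JJ} obtained infinitely divisible limits for triangular schemes. We use instead an approximate differential equation for the characteristic function. This is the method of Stein \cite{Stein} and Tikhomirov \cite{Tikh}; see \cite{AMPS} for non-Gaussian targets. Splitting a sum into one term, its neighbors and an independent remainder is also a familiar device \cite{BKR,ER}. The limits are written in Kolmogorov's canonical form for infinitely divisible laws with finite variance \cite[Section~28]{BillPM}. The asymptotics of $\E[Y_{11}^{2k}]$ are known from Laplace transform arguments \cite{FJT,AT}, and we include a direct proof.

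\subsection{Contributions}

\begin{itemize}
\item We obtain the universal CLT, the non-universal CLT and the Poisson type limit of \cite{HHS} from a single inequality (Proposition~\ref{prop:key}). It reduces the problem to the distribution of one entry $R_{12}$. No result of \cite{HHS} or \cite{CPW} is used.
\item The hypotheses become weaker at no cost. The CLT holds for every symmetric $X$ once $\sigma_n\to\infty$, and for every $p\to\infty$ once $x^3\P(|X|>x)\to0$. The critical limit has one formula for all $\alpha\in(0,3)$, including $\alpha=2$.
\item For $\alpha<3$ we show that the CLT fails below the critical dimension. In that region \cite{HHS} proves only the divergence of moments.
\end{itemize}

\subsection{Outline of main results}

Under \eqref{eq:rv}, the critical dimension of \cite{HHS} is
\[
\pc=\begin{cases}n^{1/2},&\alpha\in(0,2),\\ n^{(\alpha-1)/2}/L(n^{1/2}),&\alpha\in(2,3).\end{cases}
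\]
For these values of $\alpha$, the sequence $\sigma_n$ is asymptotically a constant multiple of $p/\pc$. It is therefore natural to state the transition in terms of $\sigma_n$:
\[
\frac{\tr(\bfR^2)-\mu_n}{\sigma_n}\cid
\begin{cases}
N(0,1)&\text{if }\alpha>3\text{ or }\sigma_n\to\infty,\\
\sigma^{-1}\int x\,(\Pi-\nu)(\mathrm dx)&\text{if }\alpha<3\text{ and }\sigma_n\to\sigma\in(0,\infty),\\
0&\text{if }\alpha<3\text{ and }\sigma_n\to0.
\end{cases}
\]
Here $\Pi$ is a Poisson process on $(0,2]$ with the intensity $\nu$ given in \eqref{eq:nu}.

The first two lines have a common explanation. We show that $\tr(\bfR^2)-\mu_n$ behaves like a sum of $\binom p2$ independent copies of $2(R_{12}^2-1/n)$. These summands are bounded, so the sum is asymptotically normal when its variance diverges. When the variance converges and $\alpha<3$, single summands remain visible and become the atoms of $\Pi$.

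\subsection{Structure of the paper}

Section~\ref{sec:prelim} states two moment lemmas and writes the trace as a $U$-statistic. The limit theorems are stated in Section~\ref{sec:main} and briefly discussed in Section~\ref{sec:disc}. Section~\ref{sec:proofs} proves the key inequality and deduces the theorems from it. The two lemmas are proved in Section~\ref{sec:lemmas}, and the appendix records the form of Potter's bound that we need.

\subsection{Notation}

Limits are taken as $n\to\infty$, and all statements hold equally along subsequences. We write $\cid$ and $\cip$ for convergence in distribution and in probability, $a_n\sim b_n$ for $a_n/b_n\to1$, and $a\wedge b$ for $\min(a,b)$. The number of pairs is $m=\binom p2$. Matrices carry the inner product $\langle\bfM,\bfM'\rangle=\tr(\bfM^\top\bfM')$ and the corresponding norm $\|\cdot\|$.

\section{Preliminaries}\label{sec:prelim}

The vectors $\y_i$ are iid and have length one. Their law is invariant under permutations and sign changes of the coordinates, so any monomial in $Y_{11},\dots,Y_{1n}$ with an odd exponent has mean zero.

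\subsection{Moments of the self-normalized entries}

Put $\beta_{2k}=\E[Y_{11}^{2k}]$ and $\beta_{2,2}=\E[Y_{11}^2Y_{12}^2]$. The identity $\sum_tY_{1t}^2=1$ and the inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{eq:basic}
\beta_2=\frac1n,\qquad n\beta_4+n(n-1)\beta_{2,2}=1,\qquad \beta_{2k}\ge n^{-k},\qquad \beta_{2,2}\le\beta_4.
\end{equation}
The next lemma contains all the moment asymptotics that depend on the tail of $X$. Let
\[
c_2(\alpha)=\begin{cases}1-\alpha/2,&\alpha\in(0,2),\\ \Gamma(1+\alpha/2)\Gamma(2-\alpha/2),&\alpha\in(2,3).\end{cases}
\]

\begin{lemma}\label{lem:beta}
\textup{(a)} If $x^3\P(|X|>x)\to0$ as $x\to\infty$, then $n^{3/2}\beta_4\to0$.

\noindent\textup{(b)} Assume \eqref{eq:rv} with $\alpha\in(0,3)$, and let $B$ have the $\mathrm{Beta}(2-\alpha/2,\alpha/2)$ distribution. Then
\[
\beta_{2k}/\beta_4\to\E[B^{k-2}],\qquad k\ge2.
\]
Moreover, $\beta_4\sim c_2(\alpha)n^{-1}$ if $\alpha<2$, and $\beta_4\sim c_2(\alpha)n^{-\alpha/2}L(n^{1/2})$ if $\alpha>2$. If $\alpha=2$, then $n^{1+\vep}\beta_4\to\infty$ for every $\vep>0$. In all three cases $n^{3/2}\beta_4\to\infty$.
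\end{lemma}

In the setting of part (b), the first term of $\sigma_n^2$ in \eqref{eq:sigma} dominates. Hence
\begin{equation}\label{eq:dictionary}
\sigma_n\sim\sqrt2\,c_2(\alpha)\,\frac p{\pc},\qquad\alpha\in(0,3)\setminus\{2\}.
\end{equation}

\subsection{The trace as a degenerate $U$-statistic}

The matrices $\bfH_i=\y_i\y_i^\top-\bfI/n$ are iid, centered, symmetric and traceless. They satisfy $\|\bfH_i\|\le1$ and $\langle\bfH_i,\bfH_j\rangle=R_{ij}^2-1/n$. Therefore
\begin{equation}\label{eq:ustat}
\tr(\bfR^2)-\mu_n=2\sum_{i<j}\langle\bfH_i,\bfH_j\rangle.
\end{equation}
The summands are centered and uncorrelated, because of two distinct pairs each has an index that the other lacks. With $D=2(R_{12}^2-1/n)\in[-2,2]$ we thus have $\tau_n^2:=\Var(\tr(\bfR^2))=m\,\E[D^2]$.

\begin{lemma}\label{lem:pair}
For every symmetric distribution of $X$ the following hold.
\begin{itemize}
\item[(a)] $\E[\langle\bfH_1,\bfM\rangle^2]\le2\beta_4\|\bfM\|^2$ for all symmetric traceless matrices $\bfM$.
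\item[(b)] $\tau_n\sim\sigma_n$.
\item[(c)] $\E[D^k]=2^kn\beta_{2k}^2+O(n^{-2})$ for each fixed $k\ge2$.
\end{itemize}
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Universal and non-universal CLTs}

\begin{theorem}\label{thm:clt}
Let $X$ be symmetric and $p\to\infty$. Suppose that either
\[
\textup{(i)}\ \ \sigma_n\to\infty,\qquad\text{or}\qquad\textup{(ii)}\ \ x^3\P(|X|>x)\to0\ \text{ as }x\to\infty.
\]
Then
\begin{equation}\label{eq:clt}
\frac{\tr(\bfR^2)-\mu_n}{\sigma_n}\cid N(0,1).
\end{equation}
Under \textup{(ii)} one has $\sigma_n\sim2p/n$.
\end{theorem}

This contains the Gaussian limits of \cite[Theorems~3.1 and~3.3, Corollary~3.2]{HHS}.

\begin{corollary}\label{cor:clt}
The convergence \eqref{eq:clt} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\E[X^4]<\infty$, or \eqref{eq:rv} holds with $\alpha>3$;
\item[(b)] \eqref{eq:rv} holds with $\alpha\in(0,3)\setminus\{2\}$, and $p/\pc\to\infty$;
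\item[(c)] \eqref{eq:rv} holds with $\alpha\in(0,3]$, and $p/n^\delta\to\infty$ for some $\delta>\frac12\max(1,\alpha-1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Case (a) implies (ii), and case (b) implies (i) by \eqref{eq:dictionary}. Case (c) is contained in (b) unless $\alpha\in\{2,3\}$. For $\alpha=2$, condition (i) follows from $\sigma_n\ge p\sqrt n\,\beta_4$ and Lemma~\ref{lem:beta}(b). For $\alpha=3$ it follows from $\sigma_n\ge2p/n$.
\end{proof}

\subsection{Phase transition: the Poisson limit}

For $\alpha\in(0,3)$ let $B_1,B_2$ be independent $\mathrm{Beta}(2-\alpha/2,\alpha/2)$ variables and put $W=2B_1B_2$. Given $\sigma>0$, let $\Pi$ be a Poisson process on $(0,2]$ with atoms $(\xi_i)$ and intensity
\begin{equation}\label{eq:nu}
\nu(\mathrm dx)=\sigma^2x^{-2}\,\P(W\in\mathrm dx).
\end{equation}
Since $\int x^2\,\nu(\mathrm dx)=\sigma^2<\infty$, the compensated integral
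\[
\Xi=\int x\,(\Pi-\nu)(\mathrm dx):=\lim_{\vep\downarrow0}\Big(\sum_{i:\,\xi_i>\vep}\xi_i-\int_{(\vep,2]}x\,\nu(\mathrm dx)\Big)
\]
exists in $L^2$. By Campbell's formula \cite[Section~3.2]{Kingman},
\begin{equation}\label{eq:cf}
\E[\e^{\ii\theta\Xi}]=\exp\int(\e^{\ii\theta x}-1-\ii\theta x)\,\nu(\mathrm dx),\qquad\theta\in\R.
\end{equation}

\begin{theorem}\label{thm:poisson}
Assume \eqref{eq:rv} with $\alpha\in(0,3)$, and let $\sigma_n\to\sigma\in(0,\infty)$. Then
\[
\tr(\bfR^2)-\mu_n\cid\Xi.
\]
\end{theorem}

In the parametrization of \cite[Theorem~3.10]{HHS} this reads as follows.

\begin{corollary}\label{cor:poisson}
Assume \eqref{eq:rv} with $\alpha\in(0,3)\setminus\{2\}$, and let $p/\pc\to c\in(0,\infty)$. Then
\[
\frac{\tr(\bfR^2)-\mu_n}{\sigma_n}\cid\frac{\Xi}{\sqrt2\,c\,c_2(\alpha)},\qquad
\nu(\mathrm dx)=\begin{cases}c^2x^{-1}\,\P(2U_1U_2\in\mathrm dx),&\alpha<2,\\ 2c^2c_2(\alpha)^2x^{-2}\,\P(2B_1B_2\in\mathrm dx),&\alpha>2,\end{cases}
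\]
where $U_1,U_2$ are independent $\mathrm{Beta}(1-\alpha/2,\alpha/2)$ variables. If $\alpha<2$, then $\Xi=\sum_i\xi_i-c^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:dictionary}, Theorem~\ref{thm:poisson} applies with $\sigma=\sqrt2\,c\,c_2(\alpha)$. For $\alpha<2$, the density of $B_1$ at $u$ is $u/c_2(\alpha)$ times that of $U_1$. Hence $\P(W\in\mathrm dx)=\frac{x}{2c_2(\alpha)^2}\P(2U_1U_2\in\mathrm dx)$. This gives the stated form of $\nu$, and $\int x\,\nu(\mathrm dx)=c^2$.
\end{proof}

\begin{remark}\label{rem:series}
In \cite{HHS} the limit is written as $\sum_i\xi_i-c^2$ for $\alpha\in(2,3)$ as well. In that range $\E[1/B_1]=\infty$, so $\int x\,\nu(\mathrm dx)=\infty$ and the series diverges almost surely. The expression must then be read as the compensated integral $\Xi$. This is the limit law actually identified in \cite[Theorem~3.6]{HHS}: the cumulants given there are $0$ for $k=1$ and $2^{k-1}c^2c_2(\alpha)^2(\E[B_1^{k-2}])^2=\int x^k\,\nu(\mathrm dx)$ for $k\ge2$.
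\end{remark}

The last statement is not needed for the results above, but it completes the picture.

\begin{proposition}\label{prop:sub}
Assume \eqref{eq:rv} with $\alpha\in(0,3)$. If $\sigma_n\to0$, then $(\tr(\bfR^2)-\mu_n)/\sigma_n\cip0$. Consequently, \eqref{eq:clt} holds if and only if $\sigma_n\to\infty$.
\end{proposition}

\section{Discussion}\label{sec:disc}

Symmetry is used in two places: it centers the matrices $\bfH_i$, and it removes the odd monomials in Lemma~\ref{lem:pair}. We do not treat non-symmetric entries, for which we refer to \cite{CPW}. Our results concern convergence in distribution. The limits of higher moments computed in \cite{HHS} are not needed here and are not reproved. Proposition~\ref{prop:sub} shows that $\sigma_n$ is too large a scale below the critical dimension, but it does not identify the correct one.

\section{Proofs of the main theorems}\label{sec:proofs}

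\subsection{Comparison with independent summands}

Let $p\ge3$, and let $Z_1,\dots,Z_p$ be iid, bounded, centered random vectors in a Euclidean space. Put
\[
h_{ij}=\langle Z_i,Z_j\rangle,\qquad S=\sum_{i<j}h_{ij},\qquad A_i=\sum_{j=3}^ph_{ij}\quad(i=1,2),
\]
and assume that
\begin{equation}\label{eq:hyp}
m\,\E[h_{12}^2]=1,\qquad \E[\langle Z_1,a\rangle^2]\le\lambda\|a\|^2\quad\text{for all vectors }a.
\end{equation}
Then $\mathrm d\Q=m\,h_{12}^2\dd\P$ defines a probability measure. The function $g_\theta(x)=(\e^{\ii\theta x}-1-\ii\theta x)/x^2$, with $g_\theta(0)=-\theta^2/2$, is bounded and continuous in $x$. Set
\[
\psi(\theta)=\E_\Q[g_\theta(h_{12})]=m\,\E[\e^{\ii\theta h_{12}}-1].
\]
Thus $\e^\psi$ is the characteristic function of a sum of $\mathrm{Poisson}(m)$ many independent copies of $h_{12}$.

\begin{proposition}\label{prop:key}
For all $\theta\in\R$, with $C_\theta=2(1+|\theta|)^3\e^{\theta^2/2}$,
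\[
\big|\E[\e^{\ii\theta S}]-\e^{\psi(\theta)}\big|\le C_\theta\,\Delta,\qquad \Delta:=p\lambda+\E_\Q[1\wedge|A_1|]+p^{-1/2}.
\]
\end{proposition}

\begin{proof}
Write $S=h_{12}+A_1+A_2+S'$, where $S'=\sum_{3\le i<j}h_{ij}$ is independent of $(Z_1,Z_2)$. The $h_{ij}$ are centered and uncorrelated, so
\begin{equation}\label{eq:small}
\E[A_1^2]=\frac{p-2}m\le\frac2p,\qquad\E[(S-S')^2]=\frac{2p-3}m\le\frac4p.
\end{equation}
Let $\varphi(\theta)=\E[\e^{\ii\theta S}]$. By exchangeability, $\varphi'(\theta)=\ii m\,\E[h_{12}\e^{\ii\theta S}]=J_1+J_2$, where
\[
J_1=\ii m\,\E\big[h_{12}\,\e^{\ii\theta(A_1+A_2+S')}\big],\qquad
J_2=\ii m\,\E\big[h_{12}(\e^{\ii\theta h_{12}}-1)\,\e^{\ii\theta(A_1+A_2+S')}\big].
\]

\emph{The term $J_1$ is small.} Let $\mathcal G=\sigma(Z_3,\dots,Z_p)$. Given $\mathcal G$, the sum $S'$ is fixed and the pairs $(Z_1,A_1)$ and $(Z_2,A_2)$ are iid. In the coordinates of an orthonormal basis we therefore have
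\[
\E\big[h_{12}\,\e^{\ii\theta A_1}\e^{\ii\theta A_2}\,\big|\,\mathcal G\big]=\sum_\ell b_\ell^2,\qquad
b:=\E\big[Z_1\e^{\ii\theta A_1}\,\big|\,\mathcal G\big]=\E\big[Z_1(\e^{\ii\theta A_1}-1)\,\big|\,\mathcal G\big].
\]
The last equality holds because $Z_1$ is centered. For a bounded real function $f$, the vector $a=\E[Z_1f(Z_1)]$ satisfies $\|a\|^2=\E[\langle Z_1,a\rangle f(Z_1)]$. By Cauchy--Schwarz and \eqref{eq:hyp}, it follows that $\|a\|^2\le\lambda\,\E[f(Z_1)^2]$. We apply this, given $\mathcal G$, to the real and imaginary parts of $\e^{\ii\theta A_1}-1$ and obtain $\sum_\ell|b_\ell|^2\le\lambda\theta^2\,\E[A_1^2\mid\mathcal G]$. Hence
\[
|J_1|\le m\lambda\theta^2\,\E[A_1^2]\le\theta^2p\lambda.
\]

\emph{The term $J_2$ is close to $\psi'\varphi$.} We have $|h_{12}(\e^{\ii\theta h_{12}}-1)|\le|\theta|h_{12}^2$ and $|\e^{\ii\theta A_i}-1|\le(2+|\theta|)(1\wedge|A_i|)$. So deleting $A_1+A_2$ from the exponent changes $J_2$ by at most $2|\theta|(2+|\theta|)\,\E_\Q[1\wedge|A_1|]$. By independence, what remains is
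\[
\ii m\,\E\big[h_{12}(\e^{\ii\theta h_{12}}-1)\big]\,\E[\e^{\ii\theta S'}]=\psi'(\theta)\,\E[\e^{\ii\theta S'}].
\]
Here $|\psi'(\theta)|\le|\theta|$, and $|\E[\e^{\ii\theta S'}]-\varphi(\theta)|\le2|\theta|p^{-1/2}$ by \eqref{eq:small}.

Together these bounds give $|\varphi'(\theta)-\psi'(\theta)\varphi(\theta)|\le2(1+|\theta|)^2\Delta$. Since $\varphi(0)=1$ and $\psi(0)=0$,
\[
\varphi(\theta)-\e^{\psi(\theta)}=\int_0^\theta\e^{\psi(\theta)-\psi(u)}\big(\varphi'(u)-\psi'(u)\varphi(u)\big)\dd u.
\]
The claim follows because $|\psi(\theta)-\psi(u)|\le\theta^2/2$ for $u$ between $0$ and $\theta$.
\end{proof}

\subsection{Application to the sample correlation matrix}

We take $Z_i=(2/\tau_n)^{1/2}\bfH_i$ in the space of symmetric traceless matrices. By \eqref{eq:ustat} and Lemma~\ref{lem:pair}(a), the assumptions \eqref{eq:hyp} hold, with
\[
S=\frac{\tr(\bfR^2)-\mu_n}{\tau_n},\qquad h_{12}=\frac D{\tau_n},\qquad\lambda=\frac{4\beta_4}{\tau_n}.
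\]
Since $\tau_n\sim\sigma_n\ge p\sqrt n\,\beta_4$, we always have $p\lambda=O(n^{-1/2})$. So Proposition~\ref{prop:key} and Slutsky's lemma yield the following criterion, in which $\Q$ depends on $n$.

\begin{quote}
$(\ast)$\quad If, under $\Q$, we have $A_1\to0$ in probability and $h_{12}\cid\zeta$, then under $\P$ the characteristic function of $(\tr(\bfR^2)-\mu_n)/\sigma_n$ converges to $\exp\E[g_\theta(\zeta)]$.
\end{quote}

For $\zeta=0$ the limit is $\e^{-\theta^2/2}$. The condition on $A_1$ is automatic when $\sigma_n$ stays away from zero. Indeed, given $(Z_1,Z_2)$, the terms of $A_1$ are independent and centered, so $\E[A_1^2\mid Z_1,Z_2]\le p\lambda\|Z_1\|^2\le2p\lambda/\tau_n$. The density of $\Q$ depends only on $(Z_1,Z_2)$, and therefore
\begin{equation}\label{eq:A}
\E_\Q[A_1^2]=O\big(n^{-1/2}\sigma_n^{-1}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:clt}}

Under (i), we have $|h_{12}|\le2/\tau_n\to0$. By \eqref{eq:A}, criterion $(\ast)$ applies with $\zeta=0$.

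Under (ii), the variance of $X$ is finite, and $\tau_n\sim\sigma_n\sim2p/n$ by Lemmas~\ref{lem:beta}(a) and~\ref{lem:pair}(b). The classical CLT for $\sum_tX_{1t}X_{2t}$ and the law of large numbers for $\sum_tX_{it}^2$ show that $\sqrt n\,R_{12}$ converges in distribution to a standard normal variable $\mathcal N$. Hence, under $\P$,
\[
\frac{\mathrm d\Q}{\mathrm d\P}=\frac{4m}{n^2\tau_n^2}\,(nR_{12}^2-1)^2\cid\tfrac12(\mathcal N^2-1)^2.
\]
Both sides have mean one. Nonnegative variables that converge in distribution, with means converging to the finite mean of the limit, are uniformly integrable \cite[Theorem~3.6]{BillCPM}. So events whose $\P$-probability tends to zero also have $\Q$-probability tending to zero. Since $\E[h_{12}^2]=1/m$ and $\E[A_1^2]\le2/p$, both $h_{12}$ and $A_1$ tend to zero in probability under $\P$, and hence under $\Q$. Again $(\ast)$ applies with $\zeta=0$. \qed

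\subsection{Proof of Theorem~\ref{thm:poisson}}

By Lemma~\ref{lem:pair}(c) and Lemma~\ref{lem:beta}(b), which includes $n^{-2}=o(n\beta_4^2)$, we have for every $k\ge1$
\[
\E_\Q[D^k]=\frac{\E[D^{k+2}]}{\E[D^2]}=2^k\,\frac{n\beta_{2k+4}^2+O(n^{-2})}{n\beta_4^2+O(n^{-2})}\to2^k\big(\E[B^k]\big)^2=\E[W^k].
\]
As $|D|\le2$, the Weierstrass approximation theorem gives
\begin{equation}\label{eq:DW}
D\cid W\quad\text{under }\Q.
\end{equation}
By \eqref{eq:A}, criterion $(\ast)$ applies with $\zeta=W/\sigma$. Finally, by \eqref{eq:nu},
\[
\E[g_\theta(W/\sigma)]=\int\big(\e^{\ii\theta x/\sigma}-1-\ii\theta x/\sigma\big)\,\nu(\mathrm dx).
\]
In view of \eqref{eq:cf}, this means that $(\tr(\bfR^2)-\mu_n)/\sigma_n\cid\Xi/\sigma$. \qed

\subsection{Proof of Proposition~\ref{prop:sub}}

The proof of \eqref{eq:DW} did not use the growth of $p$. Split $h_{ij}=h_{ij}'+h_{ij}''$ with $h_{ij}'=h_{ij}\mathbf 1\{|h_{ij}|\le1\}$. Apply to both parts the Hoeffding projection $f\mapsto f-\E[f\mid Z_i]-\E[f\mid Z_j]+\E[f]$, which leaves $h_{ij}$ unchanged. This map is a contraction in $L^2$ and has norm at most $4$ in $L^1$, and its images for distinct pairs are orthogonal. Therefore
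\[
\E|S|\le\big(m\,\E[(h_{12}')^2]\big)^{1/2}+4m\,\E|h_{12}''|\le\Q(|D|\le\tau_n)^{1/2}+4\,\E_\Q\big[1\wedge(\tau_n/|D|)\big].
\]
If $\sigma_n\to0$, the right-hand side tends to zero by \eqref{eq:DW}, because $W>0$ almost surely.

If $\sigma_n\not\to\infty$, then $\sigma_n\to\sigma\in[0,\infty)$ along a subsequence. The limit of $S$ along it is $0$ or $\Xi/\sigma$. Neither is standard normal, since $\Xi$ has a positive third cumulant. The converse is Theorem~\ref{thm:clt}. \qed

\section{Proofs for Section~\ref{sec:prelim}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:beta}}

Let $G(v)=\P(X^2>v)$ and $V=X_{12}^2+\dots+X_{1n}^2$. On $\{V>0\}$ we have $\E[Y_{11}^{2k}\mid V]=F_k(V)$, where by Fubini's theorem
\[
F_k(v):=\E\Big[\Big(\frac{X^2}{X^2+v}\Big)^k\Big]=\int_0^\infty G(vy)\,\frac{ky^{k-1}}{(1+y)^{k+1}}\dd y,\qquad v>0.
\]
Markov's inequality gives $\P(V\le v)\le\e^{uv}(\E[\e^{-uX^2}])^{n-1}$ for $u>0$. Thus $\P(V\le v_0)$ decays exponentially in $n$ for fixed $v_0$. If $\E[X^2]=1$, so does $\P(V\le n/2)$, as one sees by taking $u$ small.

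(a) The function $v^{3/2}G(v)$ is bounded and tends to zero at infinity. By dominated convergence,
\[
v^{3/2}F_2(v)=\int_0^\infty(vy)^{3/2}G(vy)\,\frac{2y^{-1/2}}{(1+y)^3}\dd y\to0,\qquad v\to\infty.
\]
It remains to note that $\beta_4\le F_2(n/2)+\P(V\le n/2)$.

(b) Put $\gamma=\alpha/2$ and let $k>\gamma$ be an integer. For each $y>0$, the ratio $G(vy)/G(v)$ tends to $y^{-\gamma}$ as $v\to\infty$. It is at most $1$ for $y\ge1$, and for $y\le1$ it is dominated by \eqref{eq:potter} with $\vep<k-\gamma$. Hence
\[
\frac{F_k(v)}{G(v)}\to\int_0^\infty\frac{ky^{k-1-\gamma}}{(1+y)^{k+1}}\dd y=\frac{\Gamma(1+\gamma)\Gamma(k-\gamma)}{\Gamma(k)}=:a_k,\qquad v\to\infty.
\]
For each fixed $v_0$ we have $\P(V\le v_0)=o(\beta_{2k})$, because $\beta_{2k}\ge n^{-k}$. Taking $v_0$ arbitrarily large, we conclude that
\begin{equation}\label{eq:betaG}
\beta_{2k}\sim a_k\,\E[G(V)],\qquad k>\gamma.
\end{equation}
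In particular $\beta_{2k}/\beta_4\to a_k/a_2=\E[B^{k-2}]$ for $k\ge2$. It remains to find the size of $\beta_4$.

If $\alpha<2$, then \eqref{eq:betaG} also holds for $k=1$, so $n\beta_4=\beta_4/\beta_2\to a_2/a_1=1-\gamma$.

If $\alpha>2$, then $V/n\cip1$, and hence $G(V)/G(n)\cip1$ by monotonicity and regular variation. This ratio is bounded uniformly in $n$ on $\{V>n/2\}$, and $\P(V\le n/2)=o(G(n))$. So $\E[G(V)]\sim G(n)=n^{-\alpha/2}L(n^{1/2})$, while $a_2=c_2(\alpha)$.

If $\alpha=2$, then $\E[V^r]\le n\,\E[|X|^{2r}]=O(n)$ for every $r\in(0,1)$. Hence $V/n^{1+\vep}\cip0$ for every $\vep>0$. For large $n$ this gives $\E[G(V)]\ge\frac12G(n^{1+\vep})\ge n^{-1-2\vep}$, and $\vep$ is arbitrary. \qed

\subsection{Proof of Lemma~\ref{lem:pair}}

(a) Since $\tr(\bfM)=0$, we have $\langle\bfH_1,\bfM\rangle=\y_1^\top\bfM\y_1$ and $\sum_{s\ne t}M_{ss}M_{tt}=-\sum_tM_{tt}^2\le0$. Discarding odd monomials and using $\beta_{2,2}\le\beta_4$, we get
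\[
\E[(\y_1^\top\bfM\y_1)^2]=\beta_4\sum_tM_{tt}^2+\beta_{2,2}\sum_{s\ne t}\big(M_{ss}M_{tt}+2M_{st}^2\big)\le2\beta_4\|\bfM\|^2.
\]

(b) Write $R_{12}=\sum_tw_t$ with $w_t=Y_{1t}Y_{2t}$. Monomials in the $w_t$ with an odd exponent have mean zero, so $\E[R_{12}^2]=1/n$ and $\E[R_{12}^4]=n\beta_4^2+3n(n-1)\beta_{2,2}^2$. By \eqref{eq:basic},
\[
\tfrac14\E[D^2]=n\beta_4^2+\frac{3(1-n\beta_4)^2}{n(n-1)}-\frac1{n^2}=n\beta_4^2+\frac2{n^2}+O\Big(\frac{\beta_4}n\Big).
\]
The error is negligible, since $n\beta_4^2+2n^{-2}\ge\beta_4/\sqrt n$. Multiplying by $4m\sim2p^2$ gives $\tau_n^2\sim\sigma_n^2$.

(c) In the expansion of $(\sum_tw_t)^{2k}$, the pure powers have total mean $n\beta_{2k}^2$. Every other monomial with only even exponents has coefficient at most $(2k)!$, and it also occurs in $(\sum_{s\ne t}w_s^2w_t^2)(\sum_tw_t^2)^{k-2}$. As $\sum_tw_t^2\le1$, it follows from \eqref{eq:basic} that
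\[
0\le\E[R_{12}^{2k}]-n\beta_{2k}^2\le(2k)!\,n(n-1)\beta_{2,2}^2\le\frac{(2k)!}{n(n-1)}.
\]
Finally, $\E[R_{12}^{2j}]\le1/n$ for all $j\ge1$, so the binomial theorem gives $\E[(R_{12}^2-1/n)^k]=\E[R_{12}^{2k}]+O(n^{-2})$. \qed

\appendix
\section*{Appendix: Potter's bound}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $G:[0,\infty)\to(0,1]$ be regularly varying with index $-\gamma<0$, and let $\vep>0$. By \cite[Theorem~1.5.6]{BGT}, there is an $x_0>0$ such that $G(x)/G(v)\le2(v/x)^{\gamma+\vep}$ whenever $x_0\le x\le v$. If $x<x_0\le v$, then $G(x)/G(v)\le1/G(v)\le2G(x_0)^{-1}(v/x_0)^{\gamma+\vep}$. Combining the two cases,
\begin{equation}\label{eq:potter}
\frac{G(vy)}{G(v)}\le\frac2{G(x_0)}\,y^{-\gamma-\vep},\qquad v\ge x_0,\quad0<y\le1.
\end{equation}

\end{document}
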